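# A Short Proof of the Convergence of Nonlinear Hardy Spaces in Lagrangian Floer Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the theorem underlying Simčević's approach to Lagrangian Floer gluing. Floer strips of length $2T$, with small energy and both ends near a nondegenerate Hamiltonian path, are embedded by their boundary values into a Hilbert manifold of pairs of paths. As $T\to\infty$ the images converge to the product of the stable and unstable manifolds. The proof consists of one area comparison, one application of the inverse function theorem, and two estimates for the difference of two solutions. It gives exponential convergence in every $C^k$ norm and requires no compactness of the symplectic manifold.

## 1 Introduction

The boundary operator of Floer homology [F] squares to zero because broken trajectories can be glued. In [S], Simčević derives gluing for Lagrangian Floer homology from intersection theory in a Hilbert manifold $\mathscr P$ of paths. Near a Hamiltonian path, the boundary values of small energy strips of length $2T$ form a set $\mathscr W^T\subset\mathscr P\times\mathscr P$, called a nonlinear Hardy space. Pairs of half-infinite strips give a set $\mathscr W^\infty$. The main theorems of [S] state that these sets are embedded submanifolds and that $\mathscr W^T\to\mathscr W^\infty$ in the $C^1$ topology. A regular broken trajectory gives a transverse intersection with $\mathscr W^\infty$, which therefore persists for large finite $T$.

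The proof in [S] has three long parts. We replace each of them by a short argument.

1. In [S, Chapter 2], strips are confined to a chart by combining a monotonicity lemma with a mean value inequality. We compare areas on spherical shells instead of balls. This confines the strip directly, with no gradient bound.
2. In [S, Section 4.4], the $W^{2,2}$ norm of a confined strip is bounded using exponential decay and $W^{1,4/3}$ estimates. We need no such a priori bound. We compare the strip in $W^{1,2}$ with the small solution that has the same spectral boundary data, and find that the two are equal.
3. In [S, Section 4.5], convergence comes from pregluing, a second inverse function theorem, and the decay of linearized solutions. We use that a half-infinite strip, restricted to length $2T$, is already an exact solution. One weighted estimate then gives $C^0$ convergence, and the derivatives follow by interpolation.

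The parametrization of small solutions by spectral boundary data [APS], uniformly in $T$, is taken from Kronheimer and Mrowka [KM, §18] and from [S]. The abstract gluing theorem of [KM] gives convergence with all derivatives for solutions that are already small in a Sobolev norm. Its proof also passes through an approximate solution built from two half-infinite ones. For finite-dimensional gradient flows, local gluing is treated by Frauenfelder and Weber [FW] with a Newton–Picard map, and the related $\lambda$-lemma by Weber [W] with a contraction argument. If the equation is exactly linear near the intersection point, as is arranged in [BLM], the neck can be solved explicitly. We assume no such normal form.

Our tools are classical. The area comparison is the usual proof of monotonicity [G, Sik], the second argument is a weak–strong uniqueness argument, exponential weights are standard in stable manifold theory, and the interpolation inequality goes back to Landau [L]. The contribution is the way they are combined.

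Section 2 states the theorems and Section 3 proves confinement. Section 4 writes the equation in a chart, and Section 5 contains the estimates. The embedding theorem is proved in Section 6 and the convergence theorem in Section 7. From [S] we take only definitions.

## 2 Main results

**2.1 (Floer equation).** Let $(M,\omega)$ be a symplectic manifold without boundary, and let $L_0,L_1$ be compact Lagrangian submanifolds without boundary. Let $\{J_t\}_{0\le t\le1}$ be a smooth family of $\omega$-compatible almost complex structures, and let $H_t$ generate a Hamiltonian isotopy $\phi_t$. Fix a transverse intersection point $p$ of $L_0$ and $\phi_1^{-1}(L_1)$, corresponding to the Hamiltonian path $x(t)=\phi_t(p)$.

Replacing $u$, $J_t$, $L_1$ by $\phi_t^{-1}\circ u$, $\phi_t^*J_t$, $\phi_1^{-1}(L_1)$ removes the Hamiltonian term from the Floer equation and preserves the energy. The manifold structures for $H\ne0$ are defined in [S] through this substitution. We therefore assume $H=0$, so that $x$ is the constant path $p$.

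A **strip** is a map $u:I\times[0,1]\to M$, of class $W^{2,2}$ on compact subsets, with
$$
\partial_su+J_t(u)\partial_tu=0,\qquad u(s,0)\in L_0,\qquad u(s,1)\in L_1. \tag{2.1}
$$
Its energy is $\mathcal E(u)=\iint\omega(\partial_su,J_t\partial_su)\,ds\,dt=\int u^*\omega$. We write $u(s)$ for the path $u(s,\cdot)$.

To treat finite and infinite length together, put
$$
I_T=[-T,T]\quad(1\le T<\infty),\qquad I_\infty=\mathbb R^+\sqcup\mathbb R^-,
$$
where $\mathbb R^+=[0,\infty)$ and $\mathbb R^-=(-\infty,0]$. Each $I_T$ has a left endpoint $a$ and a right endpoint $b$. For $T=\infty$ these are $a=0\in\mathbb R^+$ and $b=0\in\mathbb R^-$. The paths $u(a)$ and $u(b)$ are the **ends** of $u$.

**2.2 (Hilbert manifolds of paths and strips).** Along a $W^{1,2}$ path $\gamma$ from $L_0$ to $L_1$, consider the space of $L^2$ vector fields and the space of $W^{1,2}$ vector fields tangent to $L_i$ at $t=i$. The path belongs to $\mathscr P$ if $J_t\dot\gamma$ lies in the interpolation space halfway between them. This is the manifold $\mathscr P^{3/2}$ of [S].

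The manifold $\mathscr B^T$ consists of the $W^{2,2}$ maps $u:I_T\times[0,1]\to M$ with $u(s,i)\in L_i$ and $J_i\partial_tu(s,i)\in TL_i$ for $i=0,1$. For $T=\infty$ they are required to be $W^{2,2}$-asymptotic to $p$. The charts near $p$ are recalled in 4.2.

**2.3 (Moduli spaces).** Fix an open neighbourhood $U$ of $p$ on which $\omega=d\theta$, where $\theta$ pulls back to zero on $L_0$ and $L_1$. Call $\hbar>0$ **admissible** if there is a neighbourhood $V\subset U$ of $p$ such that every compact strip with ends in $V$ and energy less than $\hbar$ lies in $U$. Section 3 shows that every sufficiently small $U$ carries such a $\theta$, and that every sufficiently small $\hbar$ is admissible. This confinement property is the one by which $\hbar$ is chosen in [S, 4.1.6].

Fix any admissible $\hbar$. For an open set $\mathscr U\subset\mathscr P$, let $\mathscr M^T(\mathscr U)$ be the set of strips on $I_T\times[0,1]$ with both ends in $\mathscr U$ and energy less than $\hbar$. For $T=\infty$ the energy bound is imposed on each half, and each half must converge to $p$ at infinity. Put
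$$
i^T(u)=(u(a),u(b)),\qquad \mathscr W^T(\mathscr U)=i^T\big(\mathscr M^T(\mathscr U)\big).
$$

**Theorem 2.4 (Embedding).** *There is an open neighbourhood $\mathscr U_0\subset\mathscr P$ of $p$ with the following property. For every open $\mathscr U\subset\mathscr U_0$ and every $T\in[1,\infty]$, the set $\mathscr M^T(\mathscr U)$ is a Hilbert submanifold of $\mathscr B^T$, and $i^T$ embeds it into $\mathscr P\times\mathscr P$.*

*Proof.* See Section 6.

**2.5 (Convergence of submanifolds).** Following [S, Section 4.5], we say that $\mathscr W^T\to\mathscr W^\infty$ in the $C^k$ topology if each point of $\mathscr W^\infty$ has a product chart $O_0\times O_1$ with the following property. In this chart $\mathscr W^\infty$, and $\mathscr W^T$ for large $T$, are graphs of smooth maps $f^\infty,f^T:O_0\to O_1$, and $\|f^T-f^\infty\|_{C^k}\to0$.

**Theorem 2.6 (Convergence).** *The set $\mathscr U_0$ can be chosen so that the following holds. There are a ball $B$ in a Hilbert space $E$, a chart identifying $\mathscr U_0\times\mathscr U_0$ with an open subset of $B\times E$, and smooth maps $f^T:B\to E$ such that*
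$$
\mathscr W^T(\mathscr U)=\operatorname{graph}(f^T)\cap(\mathscr U\times\mathscr U)
$$
*for all open $\mathscr U\subset\mathscr U_0$ and all $T\in[1,\infty]$. Moreover, there are positive constants $\mu$ and $C_k$ such that*
$$
\|f^T-f^\infty\|_{C^k(B)}\le C_ke^{-\mu T}\qquad(k\ge0,\ 1\le T<\infty).
$$
*In particular, $\mathscr W^T(\mathscr U)\to\mathscr W^\infty(\mathscr U)$ in the $C^k$ topology for every $k$.*

*Proof.* See Section 7.

Theorem 2.4 and the case $k=1$ of Theorem 2.6 contain the main theorems [S, Theorems 4.1.7 and 4.1.8].

Throughout, $C$ and $C_k$ denote positive constants that may change from line to line. They never depend on $T$ or on the strip.

## 3 Monotonicity for holomorphic strips

By transversality there are coordinates $y$ centred at $p$ in which $L_0=\mathbb R^n\times0$ and $L_1=0\times\mathbb R^n$. After rescaling, their range contains the closed unit ball. Put $U_\delta=\{|y|<\delta\}$. On $U_1$, the radial primitive
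$$
(\theta_0)_y(\eta)=\int_0^1\tau\,\omega_{\tau y}(y,\eta)\,d\tau
$$
of $\omega$ pulls back to zero on both Lagrangians.

We use one standard regularity result [MS, Theorem B.4.1]. For a smooth almost complex structure, a holomorphic map of class $W^{1,q}$, $q>2$, with boundary values in a totally real submanifold is smooth up to that boundary. Applied to the graph of a strip in $\mathbb C\times M$, it shows that strips are smooth away from their ends.

**Lemma 3.1 (Confinement).** *There is a constant $c>0$ such that, for $0<\delta\le1/3$, every compact strip with ends in $U_\delta$ and energy less than $c\delta^2$ lies in $U_{3\delta}$.*

*Proof.* Suppose that $u$ has its ends in $U_\delta$ and leaves $U_{3\delta}$. On $u^{-1}(U_1)$ put $w=y\circ u$. Equation (2.1) gives $|dw|^2\,ds\wedge dt\le C\,u^*\omega$ there. Define
$$
h=\big||w|-2\delta\big|\ \text{ where }\ \delta<|w|<3\delta,\qquad h=\delta\ \text{ elsewhere}.
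$$
This function is continuous and equals $\delta$ on both ends. Since the domain is connected, it takes every value in $[0,\delta]$. For $0<r<\delta$ put
$$
\alpha(r)=\int_{\{h\le r\}}u^*\omega,\qquad \ell(r)=\int_{\{h=r\}}|dw|,\qquad \beta(r)=\int_0^r\ell,
$$
where $\ell$ is an integral with respect to arc length in the domain.

**Step 1.** *For almost every $r$ we have $0<\alpha(r)\le C\ell(r)^2$.*

On the open set $\{h<r\}$ the function $h$ takes uncountably many values. So $u$ is not locally constant there, and $\alpha(r)>0$.

By Sard's theorem, almost every $r$ is a regular value of $h$ and of its restrictions to $t=0,1$. Then $\{h=r\}$ consists of finitely many circles and arcs with endpoints on $t=0,1$. By Stokes' theorem, $\alpha(r)$ is the integral of $\theta_0$ over their images under $w$. These images have total length at most $\ell(r)$.

Close each image arc inside $L_0\cup L_1$, by one segment or by two segments through the origin. This does not change the integral of $\theta_0$, and it multiplies the length by at most $1+\sqrt2$. A loop of length $l$ in the ball bounds a cone of Euclidean area at most $l^2$, so the integral of $\theta_0$ over it is at most $Cl^2$ in absolute value. Summing over the loops proves Step 1.

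**Step 2.** *We have $\mathcal E(u)\ge c\delta^2$.*

Since $|\nabla h|\le|dw|$, the coarea formula gives
$$
\beta(r)=\int_{\{0<h<r\}}|dw|\,|\nabla h|\,ds\,dt\le C\alpha(r).
$$
By Step 1, $\beta(r)>0$ for $r>0$, and $\beta\le C(\beta')^2$ almost everywhere. Hence $(\sqrt\beta)'\ge1/C$. Integrating and letting $r\to\delta$ gives $\delta^2\le C\mathcal E(u)$, with $C$ independent of $\delta$. ∎

Taking $U_{3\delta}\subset U$ and $V=U_\delta$ shows that every $\hbar\le c\delta^2$ is admissible.

**Corollary 3.2.** *For every neighbourhood $U'\subset M$ of $p$ there is a neighbourhood $\mathscr U\subset\mathscr P$ of $p$ such that all elements of $\mathscr M^T(\mathscr U)$, $1\le T\le\infty$, lie in $U'$.*

*Proof.* Choose $\delta\le1/3$ with $U_{3\delta}\subset U'$. All paths $\gamma$ sufficiently $W^{1,2}$-close to $p$ lie in $V\cap U_\delta$ and satisfy $|\int_\gamma\theta|<c\delta^2/2$. Let $\mathscr U$ consist of such paths.

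A compact strip with energy less than $\hbar$ and two such ends lies in $U$, by admissibility. Stokes' theorem then bounds its energy by $c\delta^2$, so it lies in $U_{3\delta}$ by Lemma 3.1.

If $u$ is a half of an element of $\mathscr M^\infty(\mathscr U)$, finite energy gives a sequence $s_j\to\pm\infty$ with $\int_0^1\omega(\partial_tu,J_t\partial_tu)(s_j,t)\,dt\to0$. Since $u(s_j,0)\to p$, the paths $u(s_j)$ converge to $p$ in $W^{1,2}$. Apply the compact case between $0$ and $s_j$. ∎

## 4 Hilbert manifold setup

**4.1 (The linearized operator).** Put $\Lambda_i=T_pL_i$. Let $E^0=L^2([0,1],T_pM)$, with inner product $\int_0^1\omega(\xi,J_t(p)\eta)\,dt$, and define
$$
A=J_t(p)\partial_t,\qquad \operatorname{Dom}A=\{\xi\in W^{1,2}:\ \xi(0)\in\Lambda_0,\ \xi(1)\in\Lambda_1\}.
$$
The operator $A$ is symmetric because the $\Lambda_i$ are Lagrangian. It is bijective because $T_pM=\Lambda_0\oplus\Lambda_1$. Its inverse is compact, so $E^0$ has an orthonormal basis of eigenvectors, and the eigenvalues satisfy $|\lambda|\ge\lambda_0$ for some $\lambda_0>0$. Let $\pi^\pm$ be the projections onto the positive and negative spectral subspaces.

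Put $E^\sigma=\operatorname{Dom}|A|^\sigma$, with norm $\||A|^\sigma\xi\|_{E^0}$, and abbreviate $E=E^{3/2}$. The norms of $E^1$ and $E^2$ are equivalent to the $W^{1,2}$ and $W^{2,2}$ norms. By the definition of the interpolation spaces [LM, Chapter 1], $E^{1/2}=[E^1,E^0]_{1/2}$ and $E=[E^2,E^1]_{1/2}$.

For $k=0,1,2$, let $X^k$ be the space of maps $v$ on $I_T$ with finite norm
$$
\|v\|_{X^k}^2=\sum_{j=0}^k\int_{I_T}\|\partial_s^jv\|_{E^{k-j}}^2\,ds.
$$
Thus $X^0=L^2$, the space $X^1$ consists of the $W^{1,2}$ maps with $v(s,i)\in\Lambda_i$, and $X^2$ consists of the $W^{2,2}$ maps with $v(s,i)\in\Lambda_i$ and $Av(s,i)\in\Lambda_i$. These norms are equivalent to the Sobolev norms, uniformly in $T$.

**4.2 (Coordinate charts).** Choose local parametrizations $g_i:(\Lambda_i,0)\to(L_i,p)$ with $dg_i(0)=\mathrm{id}$. Using any metric on $M$, extend them to $T_pM=\Lambda_i\oplus J_i(p)\Lambda_i$ near $0$ by
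$$
g_i\big(\xi+J_i(p)\eta\big)=\exp_{g_i(\xi)}\big(J_i\,dg_i(\xi)\eta\big).
$$
Then $dg_i(0)$ is the identity of $T_pM$, and $dg_i$ is complex linear at points of $\Lambda_i$.

Put $\psi_t=(1-\chi(t))g_0^{-1}+\chi(t)g_1^{-1}$, where $\chi$ is smooth, equal to $0$ near $0$, and equal to $1$ near $1$. On a small neighbourhood of $p$, each $\psi_t$ is a chart with $\psi_t(p)=0$ and $d\psi_t(p)=\mathrm{id}$. The chart $\psi_i$ identifies $L_i$ with $\Lambda_i$, and $\hat J_t:=(\psi_t)_*J_t$ satisfies $\hat J_i=J_i(p)$ along $\Lambda_i$.

The maps $\gamma\mapsto\psi_t(\gamma(t))$ and $u\mapsto\psi_t(u(s,t))$ are charts near $p$ on $\mathscr P$ and $\mathscr B^T$, with values in $E$ and $X^2$. Up to a $t$-dependent linear identification of $T_pM$ with $\mathbb R^{2n}$, charts of this kind define the manifold structures in [S, Section 4.2].

**4.3 (The equation in the chart).** For $v=\psi_t(u)$, equation (2.1) becomes $\partial_sv+\hat J_t(v)(\partial_tv-Z_t(v))=0$, where $Z_t=(\partial_t\psi_t)\circ\psi_t^{-1}$. We write it as
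$$
Dv+N(v)=0,\qquad D=\partial_s+A,\qquad N(v)=P_t(v)\partial_tv+Q_t(v), \tag{4.1}
$$
with $P_t=\hat J_t-J_t(p)$ and $Q_t=-\hat J_tZ_t$. By 4.2,
$$
P_t(0)=0,\qquad Q_t(0)=0,\qquad dQ_t(0)=0,\qquad P_i|_{\Lambda_i}=0,\qquad Q_i|_{\Lambda_i}=0. \tag{4.2}
$$
Multiply $P_t$ and $Q_t$ by a cutoff function, so that they are defined on all of $T_pM$ with compact support. Then (4.2) still holds, and there is an $\varepsilon_0>0$ such that (4.1) is the Floer equation whenever $\|v\|_{L^\infty}\le\varepsilon_0$.

**Remark 4.4.** The descriptions of $\mathscr P$ in 2.2 and 4.2 agree. Let $\xi=\psi_t(\gamma)\in E^1$ be small. Then $d\psi_t(\gamma)$ identifies the two spaces of vector fields in 2.2 with $E^0$ and $E^1$. It sends $J_t\dot\gamma$ to $GA\xi+Q_t(\xi)$, where $G=-\hat J_t(\xi)J_t(p)$ and $Q_t(\xi)\in E^1$. The matrices $G$ are invertible, of class $W^{1,2}$, and equal to the identity at $t=0,1$. So $G$ is an automorphism of $E^0$ and $E^1$, and hence of $E^{1/2}$. Therefore $\gamma\in\mathscr P$ if and only if $\xi\in E$.

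## 5 Linear and quadratic estimates

Covering the domain by unit squares gives the Sobolev inequalities
$$
\|v\|_{L^4}\le C\|v\|_{X^1},\qquad \|v\|_{L^\infty}+\|dv\|_{L^4}\le C\|v\|_{X^2}. \tag{5.1}
$$
For real functions $q$ and $|\lambda|\ge\lambda_0$ we have $|\lambda|q(s)^2\le C\int_{I_T}(\dot q^2+\lambda^2q^2)$. Summing over the eigenbasis gives the trace inequalities
$$
\|v(s)\|_{E^{k-1/2}}\le C\|v\|_{X^k}\qquad(k=1,2). \tag{5.2}
$$
We split the boundary values of $v$ into two parts,
$$
\pi_{\rm in}v=\pi^+v(a)+\pi^-v(b),\qquad \pi_{\rm out}v=\pi^-v(a)+\pi^+v(b).
$$

**Lemma 5.1 (Linear estimates).** *Let $T\in[1,\infty]$.*

*(i) If $v\in X^1$ and $\pi_{\rm in}v=0$, then $\|v\|_{X^1}\le\|Dv\|_{X^0}$.*

*(ii) The map $(D,\pi_{\rm in}):X^2\to X^1\times E$ is bijective, and*
$$
\|v\|_{X^2}\le2\big(\|Dv\|_{X^1}+\|\pi_{\rm in}v\|_E\big).
$$

*Proof.* Let $q(s)$ be the coefficient of $v(s)$ along a basis vector with eigenvalue $\lambda$. Put $e=a$ if $\lambda>0$ and $e=b$ if $\lambda<0$. Then
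$$
\int_{I_T}(\dot q^2+\lambda^2q^2)=\int_{I_T}(\dot q+\lambda q)^2+\lambda q(a)^2-\lambda q(b)^2\le\int_{I_T}(\dot q+\lambda q)^2+|\lambda|q(e)^2 .
$$
Summing over the basis proves (i). Multiplying by $\lambda^2$ before summing gives
$$
\int_{I_T}\big(\|\partial_sv\|_{E^1}^2+\|v\|_{E^2}^2\big)\le\int_{I_T}\|Dv\|_{E^1}^2+\|\pi_{\rm in}v\|_E^2 .
$$
Since $\partial_s^2v=\partial_sDv-A\partial_sv$, it follows that $\|v\|_{X^2}^2\le3(\|Dv\|_{X^1}^2+\|\pi_{\rm in}v\|_E^2)$. This proves the estimate in (ii), so the map is injective with closed image.

For $\eta\in W^{1,2}(I_T)$, variation of constants solves $\dot q+\lambda q=\eta$ in $W^{2,2}(I_T)$ with $q(e)$ prescribed. When $T=\infty$, one integrates from infinity on the half-line not containing $e$. So the image contains all data involving finitely many eigenvectors, and these are dense. ∎

**Lemma 5.2 (Quadratic estimates).** *Let $T\in[1,\infty]$.*

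*(i) The map $N:X^2\to X^1$ is smooth, with $N(0)=0$ and $dN(0)=0$. For $\|v\|_{X^2}\le1$ we have $\|d^kN(v)\|\le C_k$.*

*(ii) There is a constant $\kappa$, independent of $T$, such that for all bounded $v\in X^1$ and all $w\in X^2$,*
$$
\|N(v)-N(w)\|_{X^0}\le\kappa\big(\|v\|_{L^\infty}+\|w\|_{X^2}\big)\|v-w\|_{X^1}.
$$

*Proof.* (i) By (4.2), $N(v)$ vanishes on $t=0,1$. So we need only estimate $W^{1,2}$ norms.

Consider the formal derivative $d^kN(v)(\zeta_1,\dots,\zeta_k)$ and its first derivatives in $s$ and $t$. Each is a sum of terms of the following form: a bounded function of $(t,v)$, times a nonempty product of factors $v,\zeta_j$ carrying at most two derivatives in total. For $k=0$ this uses $Q_t(0)=0$.

If two factors are differentiated, estimate both in $L^4$. Otherwise estimate one factor in $L^2$, choosing the differentiated factor if there is one. Estimate all other factors in $L^\infty$. By (5.1), the formal derivatives are bounded on bounded sets, uniformly in $T$. Taylor's formula then shows that they are the Fréchet derivatives. The values at $0$ follow from (4.2).

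(ii) With $\zeta=v-w$, (4.2) gives the pointwise bound
$$
|N(v)-N(w)|\le C\big(|v|\,|\partial_t\zeta|+|\partial_tw|\,|\zeta|+(|v|+|w|)\,|\zeta|\big).
$$
Take $L^2$ norms, and use $\|\partial_tw\|_{L^4}\|\zeta\|_{L^4}$ for the middle term. The claim follows from (5.1). ∎

## 6 Embedding into the path space

*Proof of Theorem 2.4.* Fix $0<\varepsilon\le\varepsilon_0$ with $\kappa\varepsilon\le1/4$. By Lemma 5.2 and (5.1), there is an $r\in(0,1]$, independent of $T$, such that $\kappa r\le1/4$ and
$$
\|v\|_{X^2}\le r\quad\Longrightarrow\quad \|dN(v)\|\le\tfrac18,\qquad \|v\|_{L^\infty}\le\varepsilon. \tag{6.1}
$$
The energy of a solution with $\|v\|_{X^2}\le r$ is at most $Cr^2$, so we may also assume that it is less than $\hbar$. Put $\rho=r/4$, and let $B_\rho\subset E$ be the open ball of radius $\rho$ about $0$.

**Step 1.** *Construction of the small solutions.*

Consider
$$
F:X^2\to X^1\times E,\qquad F(v)=\big(Dv+N(v),\ \pi_{\rm in}v\big),
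$$
with the sum norm on the target. We have $F(0)=0$, and $\|dF(0)^{-1}\|\le2$ by Lemma 5.1. On the ball of radius $r$, (6.1) gives $\|dF(v)-dF(0)\|\le1/8$.

Under these conditions the inverse function theorem [MS, Appendix A.3] says that $F$ maps the open ball of radius $r$ diffeomorphically onto an open set containing the open ball of radius $\rho$, and that $\|dF(v)^{-1}\|\le4$. For $\xi\in B_\rho$ define
$$
v^T(\xi)=F^{-1}(0,\xi),\qquad f^T(\xi)=\pi_{\rm out}v^T(\xi).
$$
Then $v^T$ embeds $B_\rho$ as a submanifold of $X^2$ consisting of solutions of (4.1).

Differentiating $F(v^T(\xi))=(0,\xi)$ repeatedly expresses $d^kv^T$ in terms of $dF^{-1}$, the derivatives of $N$, and lower derivatives of $v^T$. By induction, Lemma 5.2(i) and (5.2),
$$
\sup_{B_\rho}\|d^kf^T\|\le C_k\qquad(k\ge0,\ 1\le T\le\infty). \tag{6.2}
$$

**Step 2.** *If $\mathscr U_0$ is small enough, every element of $\mathscr M^T(\mathscr U_0)$ is one of the solutions $v^T(\xi)$.*

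By Corollary 3.2 we can choose $\mathscr U_0\subset B_{\rho/4}$ so that every $u\in\mathscr M^T(\mathscr U_0)$ lies in the chart and $v=\psi_t(u)$ satisfies $\|v\|_{L^\infty}\le\varepsilon$.

We claim that $v\in X^1$. This is clear for finite $T$. For $T=\infty$, restrict $v$ to any compact interval of length at least $2$. On that interval, (4.1) and Lemma 5.2(ii) with $w=0$ give
$$
\|v\|_{X^1}\le\|\partial_sv\|_{X^0}+\|Av\|_{X^0}\le2\|\partial_sv\|_{X^0}+\tfrac14\|v\|_{X^1}.
$$
Since $\|\partial_sv\|_{X^0}^2\le C\hbar$ on every such interval, the claim follows.

Now $\xi=\pi_{\rm in}v$ lies in $B_{\rho/2}$. Put $w=v^T(\xi)$. Then $\pi_{\rm in}(v-w)=0$, so Lemmas 5.1(i) and 5.2(ii) give
$$
\|v-w\|_{X^1}\le\|D(v-w)\|_{X^0}=\|N(v)-N(w)\|_{X^0}\le\tfrac12\|v-w\|_{X^1}.
$$
Hence $v=w$.

**Step 3.** *The map $i^T$ is an embedding.*

Each $v^T(\xi)$ represents a strip of energy less than $\hbar$. For $T=\infty$ it tends uniformly to $0$ at infinity, because it is of class $W^{2,2}$. Together with Step 2, this shows that for open $\mathscr U\subset\mathscr U_0$,
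$$
\mathscr M^T(\mathscr U)=\{v\in v^T(B_\rho):\ v(a),v(b)\in\mathscr U\}.
$$
This is an open subset of the submanifold $v^T(B_\rho)$.

On $E\times E$ make the linear change of coordinates
$$
(\xi_a,\xi_b)\longmapsto\big(\pi^+\xi_a+\pi^-\xi_b,\ \ \pi^-\xi_a+\pi^+\xi_b\big).
$$
In these coordinates $i^T=(\pi_{\rm in},\pi_{\rm out})$, and so
$$
i^T\big(v^T(\xi)\big)=\big(\xi,f^T(\xi)\big). \tag{6.3}
$$
The graph map of a smooth function is an embedding. This proves Theorem 2.4. ∎

## 7 Convergence theorem

*Proof of Theorem 2.6.* Take $B=B_{\rho/2}$ and the chart from Step 3 above. The description of $\mathscr W^T(\mathscr U)$ as part of a graph is (6.3). It remains to estimate $g=f^T-f^\infty$. Put $\mu=\lambda_0/8$, so that $\mu\|z\|_{X^1}\le\frac18\|z\|_{X^2}$ for all $z\in X^2$.

**Step 1.** *We have $\|g(\xi)\|_E\le Ce^{-2\mu T}$ for all $\xi\in B_\rho$.*

Let $v=v^T(\xi)$, and let $w^\pm$ be the halves of $v^\infty(\xi)$ on $\mathbb R^\pm$. Define $w(s)=w^+(s+T)$ for $s\in[-T,T]$. Both $v$ and $w$ solve (4.1) on $I_T$ and have $X^2$ norm less than $r$. Their difference $\zeta=v-w$ satisfies
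$$
\pi^+\zeta(-T)=0,\qquad \pi^-\zeta(-T)=\pi^-g(\xi),\qquad D\zeta+K\zeta=0,
$$
where $K=\int_0^1dN(w+\tau\zeta)\,d\tau:X^2\to X^1$. By (6.1), $\|K\|\le1/8$.

Since $N$ contains no derivative in $s$, the operator $K$ commutes with multiplication by smooth functions of $s$. Hence $z=e^{-\mu(s+T)}\zeta$ satisfies
$$
Dz=-Kz-\mu z,\qquad \pi_{\rm in}z=e^{-2\mu T}\pi^-\zeta(T).
$$
In particular $\|Dz\|_{X^1}\le\frac14\|z\|_{X^2}$. Lemma 5.1(ii) and (5.2) now give
$$
\|z\|_{X^2}\le4e^{-2\mu T}\|\pi^-\zeta(T)\|_E\le Ce^{-2\mu T}.
$$
As $z(-T)=\zeta(-T)$, a second use of (5.2) gives $\|\pi^-g(\xi)\|_E\le Ce^{-2\mu T}$.

The same argument with $w(s)=w^-(s-T)$ and the weight $e^{\mu(s-T)}$ bounds $\pi^+g(\xi)$.

**Step 2.** *We have $\|d^kg(\xi)\|\le C_ke^{-\mu T}$ for all $\xi\in B$ and $k\ge1$.*

Let $\eta\in E$ be a unit vector and put $h=\frac\rho2e^{-\mu T/k}$. Then $\xi+\tau h\eta\in B_\rho$ for $0\le\tau\le1$. By Taylor's formula, Step 1 and (6.2), the polynomial
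$$
\tau\longmapsto\sum_{j<2k}\frac{(\tau h)^j}{j!}\,d^jg(\xi)(\eta,\dots,\eta)
$$
is bounded on $[0,1]$ by $Ce^{-2\mu T}+C_kh^{2k}\le C_ke^{-2\mu T}$.

Its coefficients are fixed linear combinations of its values at $2k$ fixed points, so they satisfy a bound of the same form. The coefficient of $\tau^k$ gives
$$
\|d^kg(\xi)(\eta,\dots,\eta)\|_E\le C_kh^{-k}e^{-2\mu T}\le C_ke^{-\mu T}.
$$
Polarization proves Step 2, and with it the estimate in the theorem.

**Step 3.** *The submanifolds converge in the sense of 2.5.*

Let $(\xi_0,f^\infty(\xi_0))\in\mathscr W^\infty(\mathscr U)$. Choose balls $O_0$ about $\xi_0$ and $O_1$ about $f^\infty(\xi_0)$ such that $O_0\times O_1\subset\mathscr U\times\mathscr U$ in our chart. Shrink $O_0$ until $f^\infty(O_0)$ lies in the ball concentric with $O_1$ of half the radius.

By Step 1, $f^T(O_0)\subset O_1$ for all large $T$. Then $\mathscr W^T(\mathscr U)\cap(O_0\times O_1)$ is exactly the graph of $f^T|_{O_0}$, and the same holds for $T=\infty$. By Steps 1 and 2 these maps converge in every $C^k$ norm. This proves Theorem 2.6. ∎
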